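\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Correlated Tunneling Paths and Phonon Scattering in Low Temperature Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mosaic theory of two level systems in glasses was derived without the energy correlations along tunneling paths. We include them. For droplets growing on a tree of configurations we find the low barrier tail in closed form. Fewer than one mosaic cell in $10^9$ can tunnel by the mechanism accepted so far. We then solve a model of the walls already present in the mosaic, proving that its multilevel absorption reduces to an explicit formula when tunneling is weak. The excitation density remains of order $1/k_BT_g\xi^3$, with $\xi$ the mosaic length, although most excitations move only a few molecular units. The ratio of phonon mean free path to wavelength acquires a calculable factor, growing as the square root of the tunneling exponent. The estimated tunneling strength falls from $5\times10^{-3}$ to $(1$--$3)\times10^{-4}$, close to the measured range.
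\end{abstract}

\maketitle

Below one kelvin, glasses store more heat and scatter sound more strongly than crystals \cite{ZP}. The tunneling model attributes both effects to two level systems, with spectral density $\bar P$ and coupling $g$ to strain \cite{STM}. For shear waves in a solid of modulus $\mu$, it gives the low temperature ratio of wavelength to mean free path as $\lambda/l=2\pi^2C$, where $C=\bar Pg^2/\mu$. Very different glasses have $l/\lambda\approx150$ \cite{FA}, and $C$ between $2\times10^{-4}$ and $5\times10^{-4}$ \cite{CY}.

One explanation of this regularity invokes elastic interactions among defects \cite{CY,YL}. Lubchenko and Wolynes \cite{LW} found another in the random first order theory of the glass transition \cite{RFOT}. There a glass is a mosaic of cells of size $\xi$, each holding $N^*=(\xi/a)^3\approx190$ molecular units, or beads, of size $a$. Setting $k_B=1$, their estimates are
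\begin{equation}
\bar P\simeq\frac1{T_g\xi^3},\quad g^2\simeq\mu a^3T_g,\quad C\simeq\Big(\frac a\xi\Big)^3 .
\label{old}
\end{equation}
This argument remains the basis of the mosaic theory \cite{LW07,L26}, but it leaves three difficulties. It neglects correlations along the tunneling paths, as its authors pointed out. Its $C\approx5\times10^{-3}$ is more than ten times too large. And it requires some 200 beads to tunnel together, whereas simulations of stable glasses find a few \cite{Mocanu,L26}.

Here we solve the correlated barrier problem and find that droplets nucleated inside a cell almost never tunnel. We therefore turn to small displacements of the walls frozen in at $T_g$, which cost no nucleation energy. For these we obtain the joint statistics of size, tunneling amplitude and coupling, and from them the absorption. At low frequency $\omega$ the result takes the form
\begin{equation}
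\frac l\lambda\simeq\Big(\frac\xi a\Big)^3\sqrt{\frac{2s\,S_1S_\omega}{\pi^3}} ,
\label{main}
\end{equation}
where $s$ is the configurational entropy per bead at $T_g$, $S_1$ is the mean tunneling exponent of one bead, and $S_\omega\sim\ln(T_g/\hbar\omega)$. The results are derived for two explicit models, in the limits stated. Their application to real glasses is an estimate.

A count at a single droplet size already shows what goes wrong. For the moment we measure energy in units of $T_g$. In Ref.~\cite{LW} a droplet of $n$ beads has $e^{sn}$ configurations. Their energies are Gaussian, with mean $\gamma\sqrt n+sn$ and variance $4sn$. Half the variance comes from the new structure and half from the one it replaces. The values $\gamma=11.3$ and $s=0.82$ give $N^*=(\gamma/s)^2$ and an activation barrier $F^\ddagger=\gamma^2/4s\approx39$. With the barrier frequency of Ref.~\cite{LW}, a barrier $V=1$ gives a tunneling exponent above 30 in silica, so only $V<1$ matters.

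Every path to a large droplet passes through $n=14$. The mean number of configurations of that size with energy below 1 is at most
\[
\exp\Big[14s-\frac{(\gamma\sqrt{14}+14s-1)^2}{112s}\Big]\approx e^{-18.8}.
\]
Allowing any bead of the cell to be the starting point raises this only to about $10^{-6}$. In Refs.~\cite{LW,L26} a similar small factor is compensated by enlarging the droplet by a tenth. That multiplies the number of final states, but all of them must be reached through the same bottleneck.

To find the full statistics we arrange the configurations on a tree, as for a directed polymer \cite{DS}. Each configuration independently has between 1 and $\nu$ extensions by one bead, with mean number $e^s$. A configuration $u$ of generation $n$ has energy
\begin{equation}
V(u)=\gamma\sqrt n+sn-\sum_{i=1}^n[x_i+y_i(u)] .
\end{equation}
The $x_i$ describe the initial structure and are shared by all paths. The $y_i(u)$ sit on the branches leading to $u$. All are independent centered Gaussians of variance $2s$, which reproduces the mean density of states used above. Let $V^\ddagger$ be the minimum, over paths to generation $N$, of the highest energy on the path.

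Given $V>0$, let $H_0=0,H_1,\dots,H_N$ be the least concave sequence with $H_n\ge\gamma\sqrt n+sn-V$, and put $v_n=H_n-H_{n-1}$. We will show that for every $N$
\begin{equation}
\Pr(V^\ddagger\le V)\le\exp\Big[-\sum_{n=1}^NI(v_n)\Big],
\label{bound}
\end{equation}
where
\[
I(v)=\begin{cases}
0,& v\le2s,\\
(v-2s)^2/4s,& 2s\le v\le4s,\\
v^2/8s-s,& v\ge4s .
\end{cases}
\]
The exponent is sharp. Take $N=\lceil N^*\rceil$ and let $\gamma\to\infty$ at fixed $s$ and $0<b<1$. Then $-\ln\Pr(V^\ddagger\le bF^\ddagger)/F^\ddagger$ tends to
\begin{equation}
J(b)=\begin{cases}
\frac12\,(b-1-\ln b),& b\ge\frac13,\\[2pt]
\frac14\,[\ln(3/b)-1-b],& b\le\frac13 .
\end{cases}
\label{rate}
\end{equation}
The proof adapts methods developed for branching Brownian motion \cite{BBM} to the shared disorder $x_i$.

For Eq.~(\ref{bound}), put $k_n=I'(v_n)$, $k_{N+1}=0$ and $d_n=k_n-k_{n+1}$. By concavity $d_n\ge0$, and $d_n>0$ only where $H_n$ touches its lower bound. Summing by parts, any path with barrier at most $V$ satisfies
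\[
\sum_nk_n(x_n+y_n)\ge\sum_nd_nH_n=\sum_nk_nv_n .
\]
Markov's inequality bounds the probability of such a path by
\[
e^{\sum_n(sk_n^2-k_nv_n)}\;\E\max_u e^{\sum_nk_ny_n(u)},
\]
where $\E$ is the disorder average. Let $r$ be the number of indices with $k_n\ge1$. In the first $r$ generations we replace the maximum by a sum, which gives a factor $e^{s(1+k_n^2)}$ per generation.

In each remaining subtree, let $M_i$ be the largest sum of $y$ along a path of $i$ steps. Then $\E e^{M_i}\le e^{2si}$ and $\sum_{n>r}k_ny_n\le\sum_{n>r}d_nM_{n-r}$. Since $\sum_{n>r}d_n<1$, H\"older's inequality bounds the subtree's contribution by $\exp(2s\sum_{n>r}k_n)$. The total exponent from generation $n$ is thus $s+2sk_n^2-k_nv_n$ for $n\le r$, and $2sk_n+sk_n^2-k_nv_n$ otherwise. Both equal $-I(v_n)$, which proves Eq.~(\ref{bound}).

For the matching lower bound put $q_n=\max(k_n,1)$ and reweight the disorder by
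\[
Z=e^{\sum_n(k_nx_n-sk_n^2)}\sum_ue^{B_N(u)},
\]
where $B_m=\sum_{n\le m}[q_ny_n-s(1+q_n^2)]$, so that $\E Z=1$. Each term of the sum marks one path, the spine \cite{Lyons}. In the new ensemble $x_n$ has mean $2sk_n$, and $y_n$ has mean $2sq_n$ on the spine. The variances and the side branches are unchanged.

Along the spine $x_n+y_n$ now has mean $\max(v_n,2s)\ge v_n$. The $k_n$ are bounded, because $v_n\le s+s/b$. By Kolmogorov's inequality, with probability at least $1/2$ all the partial sums involved stay within $O(\sqrt N)$ of their means. The spine's barrier is then at most $V+O(\sqrt N)$.

Given the spine, the sum over $u$ in $Z$ has mean at most $\nu\sum_{m=0}^Ne^{B_m}$. The mean increments $s(q_n^2-1)$ of $B_m$ are nonnegative, and $sk_n^2+s(q_n^2-1)=I(v_n)$. So with probability at least $1/4$ we have both the low barrier and $\ln Z\le\sum_nI(v_n)+O(\sqrt N)$. Undoing the reweighting,
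\[
\Pr\big[V^\ddagger\le V+O(\sqrt N)\big]\ge e^{-\sum_nI(v_n)-O(\sqrt N)} .
\]
Both errors are negligible beside $F^\ddagger=sN^*/4$.

To evaluate the sum write $n=N^*\rho^2/4$. The sequence $H_n$ is linear up to its tangent point $\rho=b$, so $v_n\to s+s/\max(\rho,b)$ and
\[
J(b)=\frac2s\int_0^1I\Big(s+\frac s{\max(\rho,b)}\Big)\rho\,d\rho .
\]
Hence $J(1)=0$ and $J'(b)=-I'(s+s/b)$, and integration gives Eq.~(\ref{rate}).

Near $b=1$ the distribution is Gaussian, as in earlier treatments \cite{DSW}. At small $b$ it falls as the large power $b^{F^\ddagger/4}$. For the actual $\gamma$ and $s$, and $V=1$, the first five terms in Eq.~(\ref{bound}) are $18.0$, $3.8$, $2.1$, $1.4$ and $1.0$. The probability per cell is therefore below $190\,e^{-26}<10^{-9}$. Compact nucleated droplets with these energetics cannot be the two level systems. Stringlike droplets \cite{strings} have additional shape entropy and are not covered by this conclusion.

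The obstacle is the steep rise of $\gamma\sqrt n$ at small $n$. For a wall that already bounds a cell, the slope is only $s/2$. Pinned walls are known to carry two level excitations in other disordered systems \cite{IV,MLD}, so we now quantize such a wall, restoring $T_g$ in the formulas.

Let each of $L$ border beads conform to one of two adjacent cells, $\theta_j=0$ or $1$. Under a shear strain $e$,
\begin{equation}
\mathcal H=\sum_j\epsilon_j\theta_j+U(\theta)-\sum_jt_j\hat X_j+e\sum_j\tau_j\theta_j .
\label{ham}
\end{equation}
The allowed configurations form a set, connected by single flips, in which every bead takes both values. The operator $\hat X_j$ flips bead $j$ when the result is allowed, and $U$ is a nonrandom interface energy. We write $E_\alpha$ for the first two terms in configuration $\alpha$.

Let $\sigma^2$ be the variance of $\epsilon_j$, and put $t_j=\sigma e^{-A_j/\hbar}$ with $A_j>0$. We assume the pairs $(\epsilon_j,A_j)$ are independent and identically distributed. Given $A_j$, the energy $\epsilon_j$ has a continuous, uniformly bounded density $f$. Their joint law is otherwise arbitrary. We neglect interactions between cells and, following Ref.~\cite{LW}, count one center per volume $\xi^3$.

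A resonance is a pair $\alpha,\alpha'$ that share the lowest energy. To it we assign the splitting
\begin{equation}
\Delta\equiv2\sigma e^{-S}=2\sum_{\rm paths}\frac{\prod t_j}{\prod(E_i-E_\alpha)} .
\label{split}
\end{equation}
The sum is over self-avoiding paths from $\alpha$ to $\alpha'$, and the products are over their steps and intermediate states. Resonances that differ in $N$ beads have density
\begin{equation}
r_N(S)=\E\sum_{\{\alpha,\alpha'\}}\chi_{\alpha\alpha'}\,\delta(E_\alpha-E_{\alpha'})\,\delta(S-S_{\alpha\alpha'}),
\label{rdef}
\end{equation}
where $\chi_{\alpha\alpha'}$ is 1 if all other states lie higher and 0 otherwise. Either member of a nearly resonant pair may be the lower, so $\bar P(S)=2\xi^{-3}\sum_Nr_N(S)$.

We can evaluate Eq.~(\ref{rdef}) when the wall has a single coordinate, the number $n$ of beads it has swept in a fixed order. Then $U=0$ and $E_n=\epsilon_1+\dots+\epsilon_n$. For every $N\le L$,
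\begin{align}
r_N(S)&=\frac1N\,\E\big[\delta(E_N)\,\delta(S-\hat S)\big],\label{cyc}\\
\hat S&=\sum_{j=1}^N\frac{A_j}\hbar+{\sum_i}'\ln\frac{E_i-E_{\min}}\sigma .\nonumber
\end{align}
Here $E_{\min}$ is the least of $E_0,\dots,E_{N-1}$, and the primed sum runs over the other $N-1$ values.

The proof is a classical path transformation \cite{cyclic}. Cut out the $N$ steps between resonant positions $m$ and $m+N$, and join the ends. The condition $\chi=1$ splits into two independent conditions. First, the shortened walk must have its minimum at $m$. These probabilities sum to one over $m$. Second, the excised segment must stay above its endpoints. Exactly one of its $N$ equally likely cyclic shifts does so, the one starting at its minimum. Evaluating Eq.~(\ref{split}) for that shift gives Eq.~(\ref{cyc}).

The range $L$ has dropped out. Integrating over $S$ gives $f_N(0)/N$, where $f_N$ is the density of $E_N$. This contains the $N^{-3/2}$ law known for classical random walk potentials \cite{MLD,MMS}. For Gaussian $\epsilon_j$ with mean $h$,
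\[
f_N(0)=\frac{e^{-Nh^2/2\sigma^2}}{\sigma\sqrt{2\pi N}} .
\]
Since $\epsilon_j$ is the difference between two structures, the variance used above gives $\sigma^2=4sT_g^2$. The two cells are statistically equivalent, so we expect a bias only from curvature, $|h|\approx sT_g/2$. This produces a factor $e^{-N/39}$, which matters little at the small $N$ that can tunnel. Setting $h=0$ and taking $L$ large,
\begin{equation}
\int\bar P(S)\,dS=\frac{\zeta(3/2)}{\sqrt{2\pi s}}\,\frac1{T_g\xi^3}\approx\frac{1.15}{T_g\xi^3}.
\label{dos}
\end{equation}
The first estimate in Eq.~(\ref{old}) thus survives, as the density summed over all tunneling exponents. Yet a fraction $(1+2^{-3/2})/\zeta(3/2)=0.52$ of these excitations move only one or two beads. A density set by $\xi$ is compatible with the small cooperativity seen in simulations.

Next we fix the coupling, using the fact that the parent liquid has no shear modulus \cite{YM}. Differentiate the free energy of a volume $\Omega$ of liquid twice with respect to strain. The result is the stiffness $\mu\Omega$ of a single minimum, less $1/T_g$ times the variance of the total stress among minima. That variance must therefore equal $\mu\Omega T_g$. We assume beads contribute to it independently, $\mu a^3T_g$ each. A flip exchanges one such contribution for another, so we take, given all $\epsilon_j$ and $A_j$,
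\begin{equation}
\E\,\tau_i\tau_j=2\mu a^3T_g\,\delta_{ij}.
\label{stress}
\end{equation}
The coupling of a resonance is half its stress difference, so its mean square is $g_N^2=N\mu a^3T_g/2$. For silica, with $\mu=31$~GPa, $a=3.5$~\AA\ and $T_g=1500$~K, this gives $g_1\approx0.7$~eV. Weighting each resonance by $g_N^2/\mu$, we define
\begin{equation}
C(S)=\Big(\frac a\xi\Big)^3T_g\sum_NN\,r_N(S).
\label{C}
\end{equation}
The factor $N$ from the coupling cancels the factor $1/N$ that correlations produce in Eq.~(\ref{cyc}).

We must still show that $C(S)$ governs the absorption, since the wall has many levels. Let $|k\rangle$ be the exact eigenstates of Eq.~(\ref{ham}) at $e=0$, with excitation energies $\hbar\omega_k$. At zero temperature the golden rule and Eq.~(\ref{stress}) give
\begin{equation}
\frac\lambda l=4\pi^2T_g\frac{a^3}{\xi^3}\,\E\sum_{j}\sum_{k\ge1}|\langle k|\theta_j|0\rangle|^2\,\delta(\hbar\omega-\hbar\omega_k).
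\label{golden}
\end{equation}
We claim that for any allowed set and any $U$, as $\hbar\to0$ at fixed $L$,
\begin{equation}
\frac\lambda l\simeq2\pi^2\int_0^{\pi/2}C(S_\omega-\ln\sin\phi)\,\sin\phi\,d\phi ,
\label{abs}
\end{equation}
with $S_\omega=\ln(2\sigma/\hbar\omega)$. Precisely, the difference of the two sides, integrated over $S_\omega$ against a function $\varphi$, tends to zero uniformly over $|\varphi|,|\varphi'|\le1$.

To prove this, fix $j$ and all the disorder except $x=\epsilon_j$. The ground state is nondegenerate, and the slope $\langle0|\theta_j|0\rangle$ of its energy $\mathcal E_0(x)$ falls from 1 to 0 as $x$ increases. Second order perturbation theory then gives the exact sum rule
\begin{equation}
\int dx\sum_{k\ge1}\frac{2|\langle k|\theta_j|0\rangle|^2}{\hbar\omega_k}=-\int\mathcal E_0''\,dx=1 .
\label{sum}
\end{equation}
The $j$th term of Eq.~(\ref{golden}), integrated against $\varphi$, is $2\pi^2T_g(a/\xi)^3$ times the average of $f(x)\varphi(S_{\omega_k})$ with this positive weight. We show that a single avoided crossing exhausts the weight.

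Let $\alpha$ and $\alpha'$ be the lowest configurations with $\theta_j=0$ and $\theta_j=1$. They are almost surely unique and do not depend on $x$. They are degenerate at one value $x^*$, where a gap independent of $\hbar$ separates them from all other configurations. Eliminating the others, the eigenvalue equation at energy $E$ becomes
\[
(h_1-E)\psi_\alpha=w\psi_{\alpha'},\qquad(h_2-E)\psi_{\alpha'}=w\psi_\alpha .
\]
With $t=\max_it_i$, the shifts $h_1-E_\alpha$ and $h_2-E_{\alpha'}$ are $O(t^2)$ near the crossing, as are their derivatives in $E$ and $x$. The eliminated amplitudes are $O(t)$. By the self-avoiding path expansion of the resolvent \cite{Feenberg}, $2w$ equals Eq.~(\ref{split}) with denominators $E_i-E+O(t^2)$. Its finitely many terms are positive, so $2w/\Delta\to1$ as $t\to0$, $x\to x^*$ and $E\to E_\alpha$.

Let $e_1(x)$ and $e_2(x)$ solve $h_1=E$ and $h_2=E$. Then $h_i-E=(e_i-E)[1+O(t^2)]$. Moreover $e_2-e_1=x-x^*+O(t^2)$, with slope $1+O(t^2)$. Change variables by $e_2-e_1=\eta\Delta$. Uniformly for bounded $\eta$, the equations divided by $\Delta$ tend to those of a two level system with asymmetry $\eta$ and unit splitting. Therefore
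\[
\frac{\hbar\omega_1}\Delta\to\sqrt{1+\eta^2},\qquad|\langle1|\theta_j|0\rangle|^2\to\frac1{4(1+\eta^2)} .
\]
The $k=1$ term of Eq.~(\ref{sum}) becomes $d\eta/[2(1+\eta^2)^{3/2}]$, whose integral is already 1. All other levels, and all other values of $x$, must then carry vanishing weight.

With $|\eta|=\cot\phi$, the average of $f\varphi$ becomes
\[
f(x^*)\int_0^{\pi/2}\varphi(S_{\alpha\alpha'}+\ln\sin\phi)\sin\phi\,d\phi+o(1).
\]
Since $f$ is bounded, dominated convergence lets us average over the remaining disorder. The factor $f(x^*)$ is what the delta function in Eq.~(\ref{rdef}) yields on integrating over $\epsilon_j$. The sum over $j$ counts each resonance $N$ times, as in Eq.~(\ref{C}). This proves Eq.~(\ref{abs}).

Equations (\ref{cyc}), (\ref{C}) and (\ref{abs}) give the weak tunneling spectrum of the single coordinate wall. Where $C$ varies slowly they give $\lambda/l=2\pi^2C(S_\omega)$. Now take the $A_j$ independent of the Gaussian $\epsilon_j$, with $S_1=\E A_j/\hbar$. To leading order in $\hbar$ only the first sum in $\hat S$ remains, so that
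\begin{equation}
C(S)=\Big(\frac a\xi\Big)^3\frac1{\sqrt{8\pi s}}\sum_N\frac{p_N(S)}{\sqrt N},
\label{ren}
\end{equation}
where $p_N$ is the density of $(A_1+\dots+A_N)/\hbar$.

The integral of this sum up to $S$ is $\E\sum_{N\le K}N^{-1/2}$, where $K$ is the number of steps that fit within the exponent $S$. By the renewal theorem $KS_1/S\to1$ in mean, so the integral is asymptotic to $2\sqrt{S/S_1}$. In this integrated sense, for $1\ll S/S_1\ll L$,
\[
C(S)\simeq\frac{(a/\xi)^3}{\sqrt{8\pi sS_1S}}
\]
whatever the law of $A_j$. This is Eq.~(\ref{main}).

For numbers we take exponentially distributed $A_j$. The sum in Eq.~(\ref{ren}) is then $\Psi(S/S_1)/S_1$, with
\[
\Psi(z)=e^{-z}\sum_{k\ge0}\frac{z^k}{k!\sqrt{k+1}} .
\]
Phonons with $\hbar\omega\approx10^{-3}T_g$ have $S\approx8$. Displacing a bead by its thermal amplitude at $T_g$ costs an exponent of order $T_g/T_D$, with $T_D$ the Debye temperature, so $S_1$ should be several units. For $S_1=2$, 4 and 8 we have $\Psi=0.48$, $0.63$ and $0.77$. These give $10^4C\approx2.8$, $1.8$ and $1.1$, or $l/\lambda\approx180$, 280 and 450. All lie within about a factor of three of experiment, and a fourfold change in $S_1$ changes them by only a factor of 2.5.

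Since $C$ falls with $S$, the thermal conductivity $\kappa\propto T^2/C$ has local exponent $2-1/(2S)$ at large $S$. This has the sign, though not the full size, of the observed departure from $T^2$ \cite{ZP}. The rising barrier distribution of Ref.~\cite{LW}, at fixed $g$, gives the opposite sign.

The number of wall coordinates per cell is an input to these estimates, and $z$ independent coordinates would multiply $\bar P$ and $C$ by $z$. For more general walls we can give a bound. With centered Gaussian $\epsilon_j$, integration by parts gives $\sigma^2\E\,\partial_j^2\mathcal E_0=\E\,\epsilon_j\partial_j\mathcal E_0$, where $\partial_j=\partial/\partial\epsilon_j$. Taking $\varphi=1$ above and $\hbar\to0$, we find
\begin{equation}
\int C(S)\,dS=\Big(\frac a\xi\Big)^3\frac{T_g}{\sigma^2}\,\E\,[U(\alpha_0)-E_{\alpha_0}],
\end{equation}
where $\alpha_0$ is the classical ground state. Adding further wall shapes, at any cost $U\ge0$, cannot raise $E_{\alpha_0}$. The single coordinate wall thus has the least integrated absorption of all such walls.

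Finally, the same counting gives the first departure from two level behavior. Cutting out two adjacent segments shows that triple degeneracies, with separations $N$ and $N'$, have density $f_N(0)f_{N'}(0)/NN'$. Put $R=\sum_Nf_N(0)/N$. For large $L$, two excited configurations occur at small energies $\epsilon<\epsilon'$ with joint density $3!\,R^2$, whereas independent levels would give $(2R)^2$. Three level centers are therefore $3/2$ times as frequent as chance would suggest, for any distribution of bead energies. This ratio contains no material parameter and could be tested on simulated energy landscapes.

\end{document}
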